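\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Exa}[Thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\ov}{\overline}
\newcommand{\aut}{\operatorname{aut}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Higher order symmetries of polynomial models]
{A short proof of the chain decomposition for higher order symmetries
of real hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kol\'a\v r and Meylan proved that a polynomial model $\Im w=P(z,\bar z)$
of finite Catlin multitype in $\C^3$ has a generalized rotation $Y$
exactly when $P$ is built from symmetric pairs of $Y$-chains. They deduced
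that $Y$ comes from a symmetry of a hyperquadric. We give short,
self-contained proofs of both theorems. The decomposition follows from one
induction, on an integer $N$ with $Y^NP=0$. The argument is the same in
every dimension, so the vector valued chains previously used in higher
dimensions can be replaced by scalar ones. The hyperquadric and the mapping
into it are read off from $P$ and do not depend on $Y$.
\end{abstract}

\maketitle

\section{Introduction}

A basic question about a real hypersurface in complex space is how many
derivatives at a point are needed to determine a local automorphism. Two
are enough at a Levi nondegenerate point, by the work of Chern and Moser
\cite{CM}, and at a point of finite type in $\C^2$ \cite{ELZ}. From
dimension three on there is no uniform bound. Kol\'a\v r, Meylan and Zaitsev
\cite{KMZ} located the reason, for hypersurfaces of finite Catlin multitype,
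in one component of the symmetry algebra of the model
\begin{equation}\label{model}
M_P=\{\Im w=P(z,\bar z)\},\qquad (z,w)\in\C^n\times\C .
\end{equation}
Here $P\neq0$ is a real polynomial without pluriharmonic terms, weighted
homogeneous of degree one. The component in question is denoted by $\g_c$.
It is spanned by the \emph{generalized rotations}, the weighted homogeneous
infinitesimal CR automorphisms of positive weight that commute with
$\partial_w$ (see Section 2).

Kol\'a\v r and Meylan \cite{KM1} described all models in $\C^3$ with
$\g_c\ne0$, and showed that these symmetries originate on hyperquadrics.
The purpose of this paper is to give a simpler proof of their results. We
state them for arbitrary $n$. The case $n=2$ of Theorems \ref{quadric} and
\ref{chains} below contains Theorems 1.2 and 1.5 of \cite{KM1},
respectively.

Vector fields $Y$ and $Z$ are called $f$-related if
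$Y(\varphi\circ f)=(Z\varphi)\circ f$ for all functions $\varphi$.

\begin{Thm}\label{quadric}
Suppose that $M_P$ is holomorphically nondegenerate and $\g_c\neq0$. Then
there are an integer $K\ge3$, a Levi nondegenerate hyperquadric
$H\subset\C^K$ and a holomorphic polynomial mapping $f:\C^{n+1}\to\C^K$,
with linearly independent components and $f(M_P)\subset H$, such that every
$Y\in\g_c$ is $f$-related to a linear infinitesimal CR automorphism of $H$.
\end{Thm}

The description of the models uses the following notion from \cite{KM1}.

\begin{Def}\label{defchain}
Consider a weighted homogeneous holomorphic vector field
\begin{equation}\label{field}
Y=\sum_{j=1}^n f_j(z)\,\partial_{z_j}.
\end{equation}
Weighted homogeneous polynomials $U^1,\dots,U^N$ and $V^1,\dots,V^N$ in
$\C[z]$ form a \emph{symmetric pair of $Y$-chains} if $YU^N=YV^N=0$ and
\begin{equation}\label{chain}
YU^k=c_kU^{k+1},\qquad YV^k=d_kV^{k+1},\qquad c_k=-\bar d_{N-k}
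\end{equation}
for $1\le k\le N-1$, with nonzero complex constants $c_k,d_k$. The
\emph{chain sum} of the pair is
\begin{equation}\label{sum}
T=\Re\sum_{k=1}^N U^k\,\ov{V^{N-k+1}} .
\end{equation}
\end{Def}

\begin{Exa}\label{example}
Let $P=\Re z_1\bar z_2^3+|z_2|^4$ and $Y=-iz_2^3\partial_{z_1}$. The first
term of $P$ is the chain sum of the pair $\{z_1,z_2^3\}$,
$\{\frac12z_1,\frac12z_2^3\}$. The second is the chain sum of the pair
$\{z_2^2\}$, $\{z_2^2\}$.
\end{Exa}

\begin{Thm}\label{chains}
If $Y$ is a generalized rotation of $M_P$, then $Y$ has the form
\eqref{field} and
\begin{equation}\label{decomp}
P=T_1+\dots+T_M,
\end{equation}
where each $T_j$ is the chain sum of a symmetric pair of $Y$-chains. One can
arrange that each $T_j$ has weighted degree one, that the members of the
chains are nonzero, and that all constants in \eqref{chain} equal $-i$.

Conversely, if a weighted homogeneous field \eqref{field} has positive
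weight and $P$ has such a decomposition, with any constants allowed by
Definition \ref{defchain}, then $Y\in\g_c$.
\end{Thm}

\begin{Rem}
For a holomorphically nondegenerate model in $\C^3$ one has
$\dim_{\mathbb R}\g_c\le1$, so Theorem \ref{chains} applies to every
nonzero element of $\g_c$. This bound is also from \cite{KM1}, and we
reprove it in Remark \ref{dim}. The 2-jet determination result
\cite[Theorem 1.7]{KM1} is obtained there by combining the statement of
Theorem \ref{chains} with \cite{KMZ}. We have nothing to add to that step.
\end{Rem}

We know of two earlier proofs of the decomposition. The one in \cite{KM1}
first shows, by uniqueness for complex differential equations, that the
kernel of $Y$ has dimension at most one in each weighted degree. It then
constructs adapted bases of the kernels of the powers of $Y$. Two inductions
along the bihomogeneous expansion of $P$ extract one pair of chains, and the
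procedure is iterated. The proof in \cite[Section 3]{KM2} follows the same
plan in higher dimensions, where the first step is not available. It yields
vector valued chains, with matrices in place of $c_k$ and $d_k$.

The proof below needs no dimension count, no adapted bases and no
bihomogeneous expansion. With $X=iY$, the tangency condition makes all the
polynomials $X^kP$ real, and they vanish for large $k$. The last nonzero one
supplies the ends of the longest chains. Subtracting the corresponding chain
sums from $P$ makes the sequence $X^kP$ terminate earlier. In Example
\ref{example}, for instance, $XP=\frac12|z_2^3|^2$ and $X^2P=0$, and the
first step removes $\Re z_1\bar z_2^3$.

Several ingredients have precedents. Writing a real polynomial as a
Hermitian form in holomorphic polynomials is a standard device, developed
systematically by D'Angelo \cite{DA}. For its use in the study of
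symmetries of mappings, see \cite{DX}. Removing the longest chains first is
the classical way to reach the canonical form of a selfadjoint operator in
an indefinite inner product space, see \cite[Chapter 5]{GLR}. That the
constants in \eqref{chain} can be normalized to a single imaginary number
was noted in \cite[Section 3]{KLM}. Our proofs do not rely on any result of
these works.

Section 2 fixes the notation and writes out the tangency condition.
Section 3 contains the induction. Theorems \ref{quadric} and \ref{chains}
are proved in Section 4.

\section{Preliminaries}

Give $z_j$ and $\bar z_j$ a weight $\mu_j>0$, and give $w$ weight one. For
the model of a hypersurface of finite multitype, the $\mu_j$ are the
multitype weights \cite{C,Ko}. Only their positivity will be used. A
holomorphic vector field $\sum f_j\partial_{z_j}+g\partial_w$ is weighted
homogeneous of weight $\mu$ if the $f_j$ and $g$ are weighted homogeneous
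polynomials of degrees $\mu+\mu_j$ and $\mu+1$.

We write $\aut(M_P,0)$ for the real Lie algebra of germs at $0$ of
holomorphic vector fields with real part tangent to $M_P$. The model is
\emph{holomorphically nondegenerate} if no nonzero germ of a holomorphic
vector field is itself tangent to it. In that case $YP\ne0$ for every
nonzero $Y$ of the form \eqref{field}.

\begin{Def}
A \emph{generalized rotation} is a weighted homogeneous element of
$\aut(M_P,0)$ that has positive weight and commutes with $\partial_w$. The
real span of the generalized rotations is $\g_c$.
\end{Def}

For $Y$ as in \eqref{field}, put
$\ov Y=\sum\ov{f_j(z)}\,\partial_{\bar z_j}$. For $a,b\in\C[z]$ we have
\[
Y(a\bar b)=(Ya)\,\bar b,\qquad \ov Y(a\bar b)=a\,\ov{Yb}.
\]
Thus $Y$ and $\ov Y$ commute on $\C[z,\bar z]$, and
$\ov{YQ}=\ov Y\,\ov Q$. The \emph{coefficients} of $Q\in\C[z,\bar z]$ are
the holomorphic polynomials $Q_\beta$ in the expansion
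$Q=\sum_\beta Q_\beta(z)\bar z^\beta$.

\begin{Lem}\label{tangent}
A weighted homogeneous holomorphic vector field $Y$ of positive weight is a
generalized rotation if and only if it has the form \eqref{field} and
\begin{equation}\label{inv}
(Y+\ov Y)P=0 .
\end{equation}
\end{Lem}

\begin{proof}
Commuting with $\partial_w$ means that $Y=Y'+g(z)\partial_w$ with $Y'$ of
the form \eqref{field}. Tangency then means that $(Y'+\ov{Y'})P=\Im g$
identically. Since the weight is positive, the $f_j$ and $g$ vanish at $0$.
Hence the left side, like $P$, has no pluriharmonic terms, while the right
side is pluriharmonic. So tangency holds exactly when both sides vanish.
Finally, $\Im g=0$ and $g(0)=0$ force $g=0$.
\end{proof}

\section{Generalized rotations}

In this section $Y$ is a weighted homogeneous field \eqref{field} of weight
$\mu>0$. We determine all real polynomials annihilated by $Y+\ov Y$.

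\begin{Lem}\label{telescope}
Every chain sum $T$ satisfies $(Y+\ov Y)T=0$.
\end{Lem}

\begin{proof}
By \eqref{chain},
\[
(Y+\ov Y)\sum_{k=1}^N U^k\,\ov{V^{N-k+1}}
=\sum_{k=1}^{N-1}(c_k+\bar d_{N-k})\,U^{k+1}\,\ov{V^{N-k+1}}=0 .
\]
As $Y+\ov Y$ is a real operator, we may take real parts.
\end{proof}

\begin{Lem}\label{products}
If the coefficients of a real polynomial $R$ lie in a complex linear
subspace $L\subset\C[z]$, then $R$ is a finite sum of products $a\bar b$
with $a,b\in L$.
\end{Lem}

\begin{proof}
Since $R$ is real,
$R=\sum_\beta R_\beta\bar z^\beta=\sum_\beta z^\beta\,\ov{R_\beta}$.
Choose a linear projection $\pi$ of $\C[z]$ onto $L$, and apply it in the
variable $z$, treating $\bar z$ as a parameter. The first sum does not
change. Hence $R=\sum_\beta\pi(z^\beta)\,\ov{R_\beta}$.
\end{proof}

\begin{Thm}\label{main}
Every real polynomial $Q$ with $(Y+\ov Y)Q=0$ is a finite sum of chain sums.
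The chains can be taken with nonzero members and with all constants equal
to $-i$.
\end{Thm}

\begin{proof}
Put $X=iY$. The hypothesis reads $XQ=\ov XQ$. Since $X$ and $\ov X$ commute
and $Q$ is real,
\begin{equation}\label{real}
X^kQ=\ov X^{\,k}Q=\ov{X^kQ}\qquad\text{for all }k\ge0 .
\end{equation}
Each monomial of $X^kQ$ has weighted degree at least $k\mu$ in $z$, whereas
$\ov X$ does not change degrees in $z$. So the first equality in
\eqref{real} gives $X^NQ=0$ for some $N$. We argue by induction on $N$. For
$N=0$ we have $Q=0$, the empty sum.

Let $N\ge1$ and $A=\{u\in\C[z]:X^Nu=0\}$. The coefficients of $Q$ lie in
$A$, so those of $R=X^{N-1}Q$ lie in $X^{N-1}A$. By \eqref{real}, $R$ is
real. Lemma \ref{products} therefore gives
\begin{equation}\label{top}
R=\sum_j (X^{N-1}u_j)\,\ov{X^{N-1}v_j},\qquad u_j,v_j\in A .
\end{equation}
Because $X$ is weighted homogeneous, $A$ contains the weighted homogeneous
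components of its elements. After expanding, we may thus assume that all
$u_j,v_j$ are weighted homogeneous and that no summand in \eqref{top} is
zero. Set
\[
U_j^k=X^{k-1}u_j,\qquad V_j^k=X^{k-1}v_j,\qquad 1\le k\le N .
\]
As $Y=-iX$, this is a symmetric pair of $Y$-chains with $c_k=d_k=-i$. Its
chain sum is
\[
T_j=\frac12\sum_{k=1}^N
\Big(U_j^k\,\ov{V_j^{N-k+1}}+V_j^k\,\ov{U_j^{N-k+1}}\Big).
\]
The operator $X^{N-1}$ annihilates the terms with $k\ge2$. By \eqref{top},
\[
X^{N-1}\sum_jT_j=\Re\sum_jU_j^N\,\ov{V_j^N}=\Re R=R .
\]
Hence the real polynomial $Q'=Q-\sum_jT_j$ satisfies $X^{N-1}Q'=0$. It also
satisfies $(Y+\ov Y)Q'=0$, by Lemma \ref{telescope}. The induction
hypothesis applies to $Q'$, and the proof is complete.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{chains}]
If $Y$ is a generalized rotation, then Lemma \ref{tangent} and Theorem
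\ref{main} give \eqref{decomp}. Each $T_j$ is weighted homogeneous. Those
of degree other than one add up to zero and can be omitted. Conversely,
\eqref{decomp} implies \eqref{inv} by Lemma \ref{telescope}, and then
$Y\in\g_c$ by Lemma \ref{tangent}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quadric}]
Let $L$ be the span of the coefficients $P_\beta$ of $P$, and let
$e_1,\dots,e_r$ be a basis of $L$. By Lemma \ref{products},
\[
P=h(e,\bar e),\qquad\text{where}\quad
h(\zeta,\bar\zeta)=\sum_{a,b=1}^r h_{ab}\,\zeta_a\bar\zeta_b
\]
for some constants $h_{ab}$. The products $e_a\bar e_b$ are linearly
independent and $P$ is real, so $(h_{ab})$ is Hermitian. Every $P_\beta$ is
a combination of the $r$ polynomials $\sum_ah_{ab}e_a$, so these span $L$
and $(h_{ab})$ is invertible. Put $K=r+1$ and
\[
H=\{(\zeta,\eta)\in\C^r\times\C:\ \Im\eta=h(\zeta,\bar\zeta)\},
\qquad f(z,w)=(e(z),w).
\]
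Then $H$ is a Levi nondegenerate hyperquadric, the components of $f$ are
linearly independent, and $f(M_P)\subset H$.

Let $Y\in\g_c$. By Lemma \ref{tangent} and linearity, $Y$ has the form
\eqref{field} and satisfies \eqref{inv}, that is,
\[
\sum_\beta(YP_\beta)\,\bar z^\beta=-\sum_\beta P_\beta\,\ov{Y(z^\beta)} .
\]
The coefficients of the right side lie in $L$. Therefore $YL\subset L$, say
$Ye_a=\sum_bB_{ab}e_b$. This says that $Y$ is $f$-related to the linear
field
\[
Z=\sum_{a,b=1}^rB_{ab}\,\zeta_b\,\partial_{\zeta_a}.
\]
Now $(Z+\ov Z)h$ is a linear combination of the $\zeta_a\bar\zeta_b$, and
its pull-back by $f$ is $(Y+\ov Y)P=0$. The independence of the
$e_a\bar e_b$ gives $(Z+\ov Z)h=0$. Thus $Z\in\aut(H,0)$.

It remains to see that $K\ge3$. Take a generalized rotation $Y\neq0$. By
holomorphic nondegeneracy, $YP_\beta\ne0$ for some $\beta$. Then $P_\beta$
and $YP_\beta$ are nonzero weighted homogeneous elements of $L$ of different
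degrees, so $r\ge2$.
\end{proof}

\begin{Rem}
The weighted degrees occurring in $L$ lie in $(0,1)$, because $P$ has no
pluriharmonic terms. So the last paragraph also shows that a nonzero
generalized rotation of a holomorphically nondegenerate model has weight
less than one, in agreement with \cite{KMZ}.
\end{Rem}

\begin{Rem}\label{dim}
Let $n=2$ and let $M_P$ be holomorphically nondegenerate. We show that
$\dim_{\mathbb R}\g_c\le1$. Choose a nonzero $F$ of maximal weighted degree
among the $P_\beta$. It is not constant. Generalized rotations preserve $L$
and raise degrees, so all of $\g_c$ annihilates $F$. Let $Y_1,Y_2\in\g_c$
with $Y_1\ne0$. On a ball where $Y_1$, $dF$ and $Y_1P$ do not vanish, both
fields lie in the line $\ker dF$. Hence $Y_2=\varphi Y_1$ there, with
$\varphi$ holomorphic. Now \eqref{inv} gives
\[
0=(Y_2+\ov{Y_2})P=(\varphi-\bar\varphi)\,Y_1P
\]
(a similar computation occurs in \cite[Section 3]{KLM}). So $\varphi$ is a
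real constant, and $Y_2=\varphi Y_1$ everywhere.
\end{Rem}

\end{document}
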